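\documentclass[10pt,reqno]{amsart}
\usepackage[scale=0.75,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\overset{*}{\rightharpoonup}}
\newcommand{\step}[2]{\par\medskip\noindent\fbox{\textbf{Step #1:} #2}\par\nopagebreak\medskip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{QUE}[Teo]{Question}
\newtheorem{prop}[Teo]{Proposition}
\newtheorem{lemma}[Teo]{Lemma}
\newtheorem{Cor}[Teo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
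\theoremstyle{remark}
\newtheorem{rem}[Teo]{Remark}

\title[Positive matrix fields with unbounded divergence]{Concentration of the determinant for symmetric and positive matrix fields with unbounded divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the functional
\[
\D(A)\doteq\int_{\T^n}{\det}^{\frac1{n-1}}(A(x))\,dx
\]
along sequences of positive semi-definite matrix fields $A_k$ converging weakly in the critical space $L^{\frac n{n-1}}$. De Rosa and Tione estimated the measure generated by $\det^{\frac1{n-1}}(A_k)$ when the divergences $\dv A_k$ are equibounded measures. We remove this assumption. The resulting estimate contains one additional term, a weighted geometric mean of two measures, which we show to be optimal up to a dimensional constant. In particular, $\D$ is upper semicontinuous as soon as the scalar distributions $\dv\dv A_k$ are precompact in $W^{-2,\frac n{n-1}}$. The proof rests on a stable form of Serre's quasiconcavity inequality, of Bourgain--Brezis type and with sharp exponent.
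\end{abstract}

\maketitle

\noindent{\sc MSC (2020): 49J45, 15B48, 35J96, 39B62.}

\section{Introduction}

In the theory of compensated compactness, a differential constraint $\mathcal Au=0$ does not need to hold exactly. If $\mathcal A$ has order $l$ and constant rank, the semicontinuity theorems for $\mathcal A$-quasiconvex energies on $L^q$ only ask that $\{\mathcal Au_k\}_k$ be precompact in $W^{-l,q}$, see \cite{FM,GR}. Much less is known when the energy is defined only on a cone. Here we consider the model example, due to D. Serre. Throughout the paper $n\ge2$, $\Sym^+(n)$ is the cone of positive semi-definite symmetric matrices, and
\[
p\doteq\frac n{n-1},\qquad F(A)\doteq{\det}^{\frac1{n-1}}(A),\qquad \D(A)\doteq\int_{\T^n}F(A(x))\,dx .
\]
Serre proved in \cite{SER} that every divergence-free $A\in L^1(\T^n;\Sym^+(n))$ satisfies the \emph{quasiconcavity inequality}
\begin{equation}\label{serre}
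\D(A)\le F(\bar A),\qquad \bar A\doteq\int_{\T^n}A\,dx .
\end{equation}
We refer to \cite{SER2} for fields whose divergence is a measure, and to \cite{GRS} for other cones and for the operator $\dv\dv$.

Let $X_q$ be the set of $A\in L^q(\T^n;\Sym^+(n))$ whose row-wise divergence is a finite measure. We write $A_k\rightharpoonup A$ in $X_q$ if $A_k\rightharpoonup A$ in $L^q$ and $\dv A_k\weak\dv A$. By \cite{USC}, $\D$ is weakly upper semicontinuous in $X_q$ for $q>p$, and it is not for $q=p$. L. De Rosa and R. Tione described this failure by means of the following analogue of the concentration-compactness principle of P.-L. Lions \cite{PLL}.

\begin{Teo}[{\cite[Thm. 1.5 and Cor. 1.7]{DRT}}]\label{t:old}
Let $A_k\rightharpoonup A$ in $X_1$, and assume that $|A_k|$ converges weakly in $L^1$ to an $L^p$ function. If $F(A_k)\,dx\weak\mu$ and $|\dv A_k|\weak\nu$, then
\begin{equation}\label{old}
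\mu\le F(A)\,dx+C(n)\sum_{x\in\T^n}\nu(\{x\})^p\,\delta_x\quad\text{as measures}.
\end{equation}
\end{Teo}

The integrability assumption holds, up to subsequences, when $\{A_k\}_k$ is bounded in $L^p$, and it cannot be dropped \cite[Prop. 5.2]{DRT}. The assumption on the divergence is of a different nature, since it is destroyed by perturbations of $A_k$ which are arbitrarily small in $L^p$. This leads to the following:

\begin{QUE}\label{que}
What replaces \eqref{old} for an arbitrary sequence $A_k\rightharpoonup A$ in $L^p(\T^n;\Sym^+(n))$? In particular, is $\D$ upper semicontinuous if $\{\dv A_k\}_k$ is only precompact in $W^{-1,p}$?
\end{QUE}

The method of \cite{FM,GR} is to project onto $\mathcal A$-free fields, but this projection does not preserve positivity. Moreover, for $n\ge3$ the function $F$ is not Lipschitz near matrices of rank $n-1$, and so it has no finite quasiconcave extension outside the cone. Convex constraints were studied by Skipper and Wiedemann \cite{SW}, for exactly $\mathcal A$-free sequences bounded in $L^q$, $q>n$, and integrands growing more slowly than the $q$-th power. The recent results of \cite{AA,GeRi} concern concentration in $L^1$ rather than at the critical exponent $p$.

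Our answer to Question \ref{que} allows one to treat any part of the divergence as a measure, and to measure the rest in a negative Sobolev norm.

\begin{Def}
A \emph{splitting} of $U\in L^p(\T^n;\R^{n\times n})$ is a pair $(V,G)$ of fields in $L^p(\T^n;\R^{n\times n})$ such that
\[
\dv V\in\mathcal M(\T^n;\R^n)\qquad\text{and}\qquad\dv\dv(U-V-G)=0 .
\]
\end{Def}

No sign or symmetry is required of $V$ and $G$. Every field has the splitting $(0,U)$, and a field in $X_p$ also has the splitting $(U,0)$. Given two positive measures $\gamma,\alpha$, we set
\[
\gamma^{\frac1n}\alpha^{\frac{n-1}n}\doteq\Big(\frac{d\gamma}{d\beta}\Big)^{\frac1n}\Big(\frac{d\alpha}{d\beta}\Big)^{\frac{n-1}n}\beta ,
\]
which does not depend on the choice of the measure $\beta\gg\gamma+\alpha$. Matrices are always measured in the operator norm. The following is our main result.

\begin{Teo}[Bound on the limit measure]\label{t:main}
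Let $A_k\rightharpoonup A$ in $L^p(\T^n;\Sym^+(n))$, and let $(V_k,G_k)$ be any splittings of $A_k-A$ with $V_k,G_k\rightharpoonup0$ in $L^p$. Suppose that
\[
F(A_k)\,dx\weak\mu,\qquad|\dv V_k|\weak\nu,\qquad|G_k|^p\,dx\weak\gamma,\qquad(|A_k|+|V_k|)^p\,dx\weak\alpha .
\]
Then
\begin{equation}\label{main}
\mu\le F(A)\,dx+C(n)\sum_{x\in\T^n}\nu(\{x\})^p\,\delta_x+C(n)\,\gamma^{\frac1n}\alpha^{\frac{n-1}n}\quad\text{as measures}.
\end{equation}
\end{Teo}

If $A_k\rightharpoonup A$ in $X_p$, the choice $G_k=0$ gives back \eqref{old}. Theorem \ref{t:old} also covers some sequences which are unbounded in $L^p$, and we recover that case in Remark \ref{r:X1}. Other choices of the splitting give the following.

\begin{Cor}\label{cor}
Let $A_k\rightharpoonup A$ in $L^p(\T^n;\Sym^+(n))$ and $F(A_k)\,dx\weak\mu$.
\begin{enumerate}[(i)]
\item Set $v_k\doteq\Delta^{-1}\dv\dv(A_k-A)$, and pass to a subsequence such that $|v_k|^p\,dx\weak\gamma$ and $|A_k|^p\,dx\weak\alpha$. Then
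\[
\mu\le F(A)\,dx+C(n)\,\gamma^{\frac1n}\alpha^{\frac{n-1}n}.
\]
In particular, $\limsup_k\D(A_k)\le\D(A)$ if $\{\dv\dv A_k\}_k$ is precompact in $W^{-2,p}(\T^n)$.
\item If $\dv A_k=\sigma_k+\dv H_k$, where $H_k$ converges strongly in $L^p$ and the $\sigma_k$ are measures with $|\sigma_k|\weak\nu$, then \eqref{old} holds.
\end{enumerate}
\end{Cor}

Thus the second part of Question \ref{que} has a positive answer, and the compactness of one scalar quantity is enough. We do not determine the best constants in \eqref{main}. Apart from this, the estimate cannot be improved: the atomic term is needed by \cite[Prop. 8]{USC}, and the new term is attained for every pair of measures $\gamma\le\alpha$. Where $\gamma$ exceeds $\alpha$, one simply has $\mu\le\alpha$.

\begin{prop}[Optimality]\label{p:opt}
Let $0\le\gamma\le\alpha$ be finite measures on $\T^n$. There are smooth fields $A_k\ge0$ and $G_k$, converging weakly to $0$ in $L^p$, such that $\dv A_k=\dv G_k$ and
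\[
|A_k|^p\,dx\weak\alpha,\qquad|G_k|^p\,dx\weak\gamma,\qquad F(A_k)\,dx\weak\gamma^{\frac1n}\alpha^{\frac{n-1}n}.
\]
\end{prop}

We will obtain Theorem \ref{t:main} by localizing the following inequality.

\begin{Teo}[Stable quasiconcavity inequality]\label{t:ineq}
There is $C=C(n)$ such that, for every $A\in L^p(\T^n;\Sym^+(n))$ and every splitting $(V,G)$ of $A$,
\begin{equation}\label{ineq}
\D(A)\le F\big(\bar A+C\|\dv V\|_{\mathcal M}\Id\big)+C\|G\|_{L^p}^{\frac1{n-1}}\big(\|A\|_{L^p}+\|V\|_{L^p}\big).
\end{equation}
\end{Teo}

The case $(V,G)=(A,0)$ is due to Serre \cite{SER,SER2}, and the case $n=2$, $V=0$ follows from Plancherel's theorem. By Proposition \ref{p:opt}, the exponent $\frac1{n-1}$ cannot be increased. For $A=u\Id$, inequality \eqref{ineq} gives
\[
\|u\|_{L^p}\le C\big(\|u\|_{L^1}+\|Du\|_{L^1+W^{-1,p}}\big),\qquad u\ge0,
\]
which is the inequality of Bourgain and Brezis \cite{BB} for non-negative functions.

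Let us describe the strategy. Serre's argument tests $A$ against the Hessian of a convex solution of the Monge--Amp\`ere equation. In order to handle $G$ we need this Hessian to be bounded in $L^n$, and by M\"uller's theorem \cite{MUL} this is impossible for data which are only bounded in $L^1$. In Section \ref{s:MA} we therefore allow the solution to be slightly non-convex, by an amount $\eta\lambda$ on the set where it cannot be touched from above by paraboloids of opening $\lambda$. A telescoping identity then bounds the Hessian in $L^n$, with sharp dependence on $\eta$. To handle $\dv V$ we also need a gradient bound independent of $\eta$, which we achieve in Section \ref{s:ineq} by superposing several such solutions. Section \ref{s:usc} contains the proofs of the remaining results.

Several of our tools are classical. The envelopes are those of Lasry and Lions \cite{LL}, measuring a Hessian through touching paraboloids is the approach of Caffarelli \cite{CAF}, and the existence proof is a variant of Perron's method \cite{ISH}. Averaging over truncation levels is familiar from the theory of very weak solutions \cite{LEW}. The search for test fields controlled both in $L^\infty$ and in $W^{1,n}$ comes from \cite{BB}, although our construction is different.

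\section{Notation and technical preliminaries}

Functions on $\T^n=\R^n/\mathbb Z^n$ are identified with periodic functions on $\R^n$. We write $(\cdot,\cdot)$ for the Euclidean product of vectors or matrices, and $u_E$ for the average of $u$ on $E$. The letter $C$ denotes constants depending only on $n$. The operator $\Delta^{-1}$ inverts the Laplacian on distributions with zero mean and vanishes on constants. The operator $D\Delta^{-1}$ is compact on $L^p(\T^n)$, and from $\mathcal M(\T^n)$ to $L^1(\T^n)$. The maximal operator $\mathsf Mh(x)\doteq\sup_{r>0}|h|_{B_r(x)}$ is bounded on $L^q(\T^n)$ for $q>1$.

\subsection{Facts about determinants}
On $\Sym^+(n)$ the function $\det^{1/n}$ is monotone and superadditive. For $A,M\in\Sym^+(n)$, the arithmetic-geometric mean inequality gives $(A,M)\ge n(\det A\det M)^{1/n}$. Hence
\begin{equation}\label{amgm}
(A,M)\ge0,\qquad\text{and}\qquad(A,M)\ge nF(A)\quad\text{if }\det M\ge F(A).
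\end{equation}
Expanding in powers of $t\ge0$, we also find
\begin{equation}\label{expand}
\det M+t^{n-1}|M|\le\det(M+t\Id)\le\det M+Ct(|M|+t)^{n-1}.
\end{equation}
Since the determinant is a null Lagrangian, for every constant matrix $S$ we have
\begin{equation}\label{null}
\int_{\T^n}\det(S+D^2u)\,dx=\det S,\qquad\forall u\in C^{1,1}(\T^n).
\end{equation}
We will use that $C^{1,1}$ functions have a second order Taylor expansion a.e., and that two of them have the same gradient and Hessian a.e. on the set where they coincide.

\subsection{Semiconcave envelopes}
Let $u\in C^0(\T^n)$ and $\lambda>0$. We denote by $u^\lambda$ the least function on $\R^n$ such that $u^\lambda\ge u$ and $u^\lambda-\frac\lambda2|x|^2$ is concave. It is periodic and continuous, and
\begin{equation}\label{env}
u^\lambda(x)=\sup\Big\{\sum_i\theta_i\Big(u(x+y_i)-\frac\lambda2|y_i|^2\Big):\ \theta_i>0,\ \sum_i\theta_i=1,\ \sum_i\theta_iy_i=0\Big\},
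\end{equation}
the sums being finite.

\begin{lemma}\label{l:env}
Let $u\in C^0(\T^n)$ and $0<\lambda\le\lambda'$.
\begin{enumerate}[(a)]
\item $u\le u^{\lambda'}\le u^\lambda\le\max u$ and $(u^{\lambda'})^\lambda=u^\lambda$. The map $u\mapsto u^\lambda$ is monotone, and $1$-Lipschitz for the uniform norm.
\item $\Lip(u^\lambda)\le\Lip(u)$. If $D^2u\ge-S$ for a constant matrix $S$, then $D^2u^\lambda\ge-S$.
\item If $u^\lambda(x)>u(x)$, then $u^\lambda-\frac\lambda2|\cdot|^2$ is affine on an open segment containing $x$.
\item If $u\in C^1$ and $D^2u\ge-h\Id$ with $h\ge0$, then $\Lip(u)\le\sqrt n\,h$ and $\Lip(u^\lambda)\ge(1-2h/\lambda)\Lip(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the definition, and (b) from \eqref{env}. Since $u-\frac\lambda2|\cdot|^2$ tends to $-\infty$ superlinearly, the supremum in \eqref{env} is attained. Then $u^\lambda-\frac\lambda2|\cdot|^2$ is affine on the convex hull of the points $x+y_i$. Under the assumption of (c) the $y_i$ are not all zero, and (c) follows.

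In (d), the function $t\mapsto\partial_iu(x+te_i)$ is $1$-periodic, has zero mean, and its derivative is at least $-h$. Hence $|\partial_iu|\le h$. Now let $L=\Lip(u)>0$, pick $x$ and a unit vector $e$ with $Du(x)=Le$, and set $r=L/\lambda$. Define $\omega(y)=L|y|$ for $|y|\ge r$ and $\omega(y)=\frac\lambda2(|y|^2+r^2)$ for $|y|\le r$. Then $\omega(y)\ge L|y|$ and $D^2\omega\le\lambda\Id$, so that $u^\lambda(x+y)\le u(x)+\omega(y)$. Therefore
\[
u^\lambda(x+re)\le u(x)+Lr,\qquad u^\lambda(x+2re)\ge u(x+2re)\ge u(x)+2Lr-2hr^2 .
\]
Subtracting, we get $\Lip(u^\lambda)\ge L-2hr$.
\end{proof}

\section{A Monge--Amp\`ere problem with Hessian bounds}\label{s:MA}

This section constructs the test functions. In the statement, $Z_j$ should be thought of as the set where the Hessian exceeds $\lambda_j$, so that (iii) is an $L^n$ estimate.

\begin{prop}\label{p:MA}
Let $S_0\in\Sym^+(n)$ be invertible, let $f\in C^0(\T^n)$ be positive, and let $0<\eta\le\frac1{16}$ and $\ell,\delta>0$. There exist $s>0$ and $\phi\in C^{1,1}(\T^n)$ such that, setting
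\[
S\doteq sS_0,\qquad\lambda_j\doteq2^j\ell s,\qquad h_j\doteq\eta\lambda_j,\qquad\phi_j\doteq\phi^{\lambda_j},\qquad Z_j\doteq\{\phi_j>\phi\}\qquad(j\ge1)
\]
and $h_0\doteq0$, the following properties hold for every $j\ge1$:
\begin{enumerate}[(i)]
\item $-S-h_{j-1}\Id\le D^2\phi_j\le\lambda_j\Id$;
\item $\det(S+h_j\Id+D^2\phi_j)$ is at least $f$ a.e. in $\T^n\setminus Z_j$, and at least $(\eta/2)^{n-1}\lambda_j^n$ a.e. in $Z_j$;
\item $\displaystyle\det S+(\eta/2)^{n-1}\sum_{i\ge1}\lambda_i^n|Z_i|\le(1+\delta)\int_{\T^n}f\,dx$;
\item $\Lip(\phi_j)\le\sqrt n\,(|S|+h_{j-1})$, and $\Lip(\phi_{j+1})\le e^{8\eta}\Lip(\phi_j)$ whenever $h_j\ge|S|$.
\end{enumerate}
\end{prop}

Notice that the sets $Z_j$ are open and decrease with $j$.

\begin{proof}
Property (iv) follows from (i) and Lemma \ref{l:env}(d), because $\phi_j=(\phi_{j+1})^{\lambda_j}$ and $(1-4\eta)^{-1}\le e^{8\eta}$. We prove the other three.

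\step{1}{a maximal subsolution}

For $j\ge1$ set
\[
\ell_j\doteq2^j\ell,\qquad S_j\doteq S_0+\eta\ell_j\Id,\qquad\tau_j\doteq(\eta/2)^{n-1}\ell_j^n .
\]
Fix an integer $L\ge1$ with $\tau_L\ge\det S_0\,\max f/\min f$, and then $\eps>0$ with $e^{\eps n|S_L|}\le1+\delta$. For $u\in C^0(\T^n)$ we abbreviate $u_j\doteq u^{\ell_j}$. Let $\mathcal S$ be the set of all $u$ such that $u=u_L$ and, for $1\le j\le L$:
\begin{enumerate}
\item[(S1)] $D^2u_j\ge-S_{j-1}$;
\item[(S2)] if $\xi\in C^2$ locally touches $u_j$ from above at $x$ and $D^2\xi(x)<\ell_j\Id$, then
\[
\det(S_{j-1}+D^2\xi(x))\ge f(x)e^{\eps u_j(x)}.
\]
\end{enumerate}
Sufficiently negative constants belong to $\mathcal S$. If $u\in\mathcal S$, each $u_j$ is semiconvex and semiconcave, hence $C^{1,1}$. By Lemma \ref{l:env}(d), $\mathcal S$ is equi-Lipschitz and $\max u-\min u\le n|S_L|$. Applying (S2) to a constant at a maximum point of $u_1$, we find $e^{\eps\max u}\le\det S_0/\min f$. Thus $\mathcal S$ is bounded from above, and $fe^{\eps u}\le\tau_L$.

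The class $\mathcal S$ is closed under uniform convergence. Indeed, the envelopes converge uniformly, so that (S1) and the condition $u=u_L$ pass to the limit. As for (S2), adding $|\cdot-x|^4$ to $\xi$ makes the contact strict. Vertical translates of $\xi$ then touch the approximating envelopes at points converging to $x$, at which the open condition $D^2\xi<\ell_j\Id$ eventually holds.

Hence there is $u\in\mathcal S$ maximizing $\int_{\T^n}u\,dx$. We set $\tilde f\doteq fe^{\eps u}$, $Z_j\doteq\{u_j>u\}$ for $j\ge1$, and $Z_0\doteq\T^n$. Observe that $u_j=u$ and $Z_j=\emptyset$ for $j\ge L$.

\step{2}{the supersolution property}

We claim that, for $0\le j<L$,
\begin{equation}\label{super}
\det(S_j+D^2u)\le\tilde f\quad\text{a.e. in }Z_j\setminus Z_{j+1}.
\end{equation}
Almost everywhere in this set, $S_j+D^2u=S_j+D^2u_{j+1}\ge0$. Hence, if \eqref{super} fails, there is a point $x\in Z_j$ of twice differentiability at which $S_j+D^2u(x)$ is positive definite and has determinant larger than $\tilde f(x)$. Take the second order Taylor polynomial of $u$ at $x$, decrease its Hessian slightly, and add a very small positive constant. We obtain a quadratic polynomial $q$ and a small ball $B$ centered at $x$ such that
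\[
q(x)>u(x),\qquad q<u\ \text{ on }\partial B,\qquad S_j+D^2q>0,\qquad\det(S_j+D^2q)>fe^{\eps q}\ \text{ in }B,
\]
and, if $j\ge1$, $q<u_j$ in $B$. Let $w\doteq\max\{u,q\}$ in $B$ and $w\doteq u$ elsewhere. We show that the envelopes $w_i$ satisfy (S1) and (S2) for $1\le i\le L$. This gives $w_L\in\mathcal S$, which contradicts the maximality of $u$ because $w_L\ge u$ and $w_L(x)>u(x)$.

If $i\le j$, then $u\le w\le u_j\le u_i$. Thus $w_i=u_i$, and there is nothing to prove. Let $i>j$. The function $\max\{u_i,w\}$ equals $\max\{u_i,q\}$ in $B$, and equals $u_i$ outside a compact subset of $B$. Since $S_{i-1}\ge S_j$, its Hessian is at least $-S_{i-1}$. This function lies between $w$ and $w_i$, so its $\ell_i$-envelope is $w_i$, and (S1) follows from Lemma \ref{l:env}(b).

Now let $\xi$ touch $w_i$ from above at $y$, with $D^2\xi(y)<\ell_i\Id$. By Lemma \ref{l:env}(c), $w_i(y)=w(y)$. If $w(y)=u(y)$, then $\xi$ also touches $u_i$ from above at $y$, because $u\le u_i\le w_i$, and we use (S2) for $u$. Otherwise $y\in B$ and $\xi$ touches $q$ from above at $y$, whence
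\[
\det(S_{i-1}+D^2\xi(y))\ge\det(S_j+D^2q)>f(y)e^{\eps w_i(y)}.
\]
This proves \eqref{super}.

\step{3}{lower bounds for the determinant}

Let $1\le j\le L$. The matrix $S_{j-1}+D^2u_j$ is non-negative, and $S_j-S_{j-1}\ge\frac\eta2\ell_j\Id$. Hence, wherever $\ell_j$ is an eigenvalue of $D^2u_j$, \eqref{expand} gives
\begin{equation}\label{gain}
\det(S_j+D^2u_j)\ge\det(S_{j-1}+D^2u_j)+\tau_j\ge\tau_j .
\end{equation}
By Lemma \ref{l:env}(c), this is the case a.e. in $Z_j$. Furthermore,
\begin{equation}\label{sub}
\det(S_j+D^2u_j)\ge\tilde f\quad\text{a.e. in }\T^n\setminus Z_j,\qquad\forall j\ge1 .
\end{equation}
Indeed, if $j<L$, then a.e. in this set $u_{j+1}=u$ and $D^2u_{j+1}=D^2u_j<\ell_{j+1}\Id$. We apply (S2), with index $j+1$, to the Taylor polynomial of $u_{j+1}$ with slightly increased Hessian. For $j=L$, the same argument with index $L$ works where $D^2u<\ell_L\Id$, while elsewhere we use \eqref{gain} and $\tau_L\ge\tilde f$. The case $j>L$ follows by monotonicity.

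\step{4}{the telescoping sum}

For $1\le j\le L$ define
\[
I_j\doteq\int_{Z_j}\det(S_{j-1}+D^2u_j)\,dx,
\]
so that $I_L=0$. Let $1\le j<L$. The functions $u_j$ and $u_{j+1}$ agree outside $Z_j$. Using \eqref{gain}, \eqref{null} and \eqref{super}, in this order, we find
\[
I_j+\tau_j|Z_j|\le\int_{Z_j}\det(S_j+D^2u_j)\,dx=\int_{Z_j}\det(S_j+D^2u_{j+1})\,dx\le\int_{Z_j\setminus Z_{j+1}}\tilde f\,dx+I_{j+1}.
\]
Similarly, $\det S_0=\int_{\T^n}\det(S_0+D^2u_1)\,dx\le\int_{Z_0\setminus Z_1}\tilde f\,dx+I_1$. Summing,
\begin{equation}\label{tele}
\det S_0+\sum_{j\ge1}\tau_j|Z_j|\le\int_{\T^n}\tilde f\,dx .
\end{equation}
Finally, define $s$ by $s^{-n}=e^{\eps\min u}$, and set $\phi\doteq su$. Then $\phi_j=su_j$ and $f\le s^n\tilde f\le(1+\delta)f$. Hence (i) follows from (S1), (ii) from \eqref{gain}--\eqref{sub}, and (iii) from \eqref{tele}.
\end{proof}

\section{Stability of the quasiconcavity inequality}\label{s:ineq}

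By Proposition \ref{p:MA}(iv), the gradient grows by at most a fixed factor across $1/\eta$ dyadic levels. We will therefore cut the range of $F(A)$ into windows of this length, and solve one problem for each window. The sum of the resulting gradients is only bounded in BMO. The next lemma, proved in Appendix \ref{app}, removes its unbounded part at a cost which depends only on the \emph{negative} part of the Hessian.

\begin{lemma}\label{l:dec}
Let $X:\T^n\to\R^n$ be Lipschitz, let $h\in L^\infty(\T^n)$ be non-negative, and let $\rho>0$. Assume that, a.e., $(DX\,e,e)\ge-h$ for all unit vectors $e$, and that
\[
\fint_B|X-X_B|\,dx\le\rho\quad\text{for all balls }B\subset\R^n\text{ of radius at most }\sqrt n .
\]
Then $X=Y+W$, where $Y,W:\T^n\to\R^n$ are Lipschitz, $\|Y\|_{L^\infty}\le C\rho$ and $\|DW\|_{L^n}\le C\|h\|_{L^n}$.
\end{lemma}

\subsection{Proof of Theorem \ref{t:ineq}}
Mollifying $A,V,G$ and adding a small multiple of $\Id$ to $A$, we may assume that the three fields are smooth and that $f\doteq F(A)>0$.

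\step{1}{setup}

Fix an integer $J\ge16$, to be chosen at the end, and set $\eta\doteq1/J$ and
\[
m\doteq\|\dv V\|_{L^1},\qquad g\doteq\|G\|_{L^p},\qquad N\doteq\|A\|_{L^p}+\|V\|_{L^p},\qquad E\doteq\eta^{\frac1n}N+\eta^{-\frac{n-1}n}g .
\]
Let $R\doteq\D(A)^{1/n}$, and choose $T\in[2^{2J}R,2^{2J+1}R]$ with $|\{f=T^n\}|=0$. Then
\[
\D(A)=D_0+\rho^n,\qquad\text{where}\quad D_0\doteq\int_{\{f\le T^n\}}f\,dx>0,\quad\rho^n\doteq\int_{\{f\ge T^n\}}f\,dx .
\]
The definition of splitting will be used through the identity
\begin{equation}\label{test}
\int_{\T^n}(A,D^2\psi)\,dx=\int_{\T^n}(V+G,D^2\psi)\,dx,\qquad\forall\psi\in C^{1,1}(\T^n).
\end{equation}
In Steps 2 and 3 we show that
\begin{equation}\label{high}
\rho^{n-1}\le C(m+E),
\end{equation}
and for this we may assume $\rho>0$.

\step{2}{the test function of one window}

For integers $w\ge0$ define
\[
\Lambda_w\doteq2^{(w-1)J}T,\qquad K_w\doteq\{2^J\Lambda_w\le f^{1/n}\le2^{2J}\Lambda_w\}.
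\]
These compact sets cover $\{f\ge T^n\}$, each point at most twice. We only consider the finitely many $w$ with $|K_w|>0$. Fix one of them, and choose a positive continuous function $f_w$ with $f_w\ge f$ on $K_w$ and $\int_{\T^n}f_w\le2\int_{K_w}f$. Apply Proposition \ref{p:MA} to $f_w$, with $S_0=\Id$, $\delta=1$ and $\ell=\Lambda_w/(4\rho)$.

By (iii), $s^n\le4\rho^n$. Hence $s\le2\rho$ and $\lambda_1\le\Lambda_w$. Since $\rho\le R$, we have $\ell\ge2^J/4\ge J/2$, and hence $h_1\ge s$. Let $a\ge1$ be the index with $\Lambda_w/2<\lambda_a\le\Lambda_w$, and set $b\doteq a+3J$. As $e^{8\eta}\le2$ and $2^{a-1}=\lambda_a/\lambda_1\le2\rho/s$, property (iv) yields
\begin{equation}\label{lipw}
\Lip(\phi_j)\le\sqrt n\,s\,2^{a-1}e^{24}\le C\rho,\qquad\forall j\le b .
\end{equation}
Define
\[
\psi_w\doteq\eta\sum_{j=a}^{a+J-1}(\phi_b-\phi_j),\qquad\Theta_w\doteq\sum_{j=a}^b\lambda_j\mathbf 1_{Z_j},\qquad M_w\doteq D^2\psi_w+5\eta\Theta_w\Id .
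\]
We claim that
\begin{equation}\label{window}
|D^2\psi_w|\le3\Theta_w\ \text{ and }\ M_w\ge0\ \text{ a.e. in }\T^n,\qquad\det M_w\ge f\ \text{ a.e. in }K_w .
\end{equation}
Outside $Z_a$, both $\psi_w$ and $\Theta_w$ vanish. For $x\in Z_a$, let $i$ be the least index in $[a,b]$ with $x\notin Z_i$, or $i=b$ if there is none. Then $\lambda_i\le2\Theta_w(x)$, and for a.e. such $x$
\[
D^2\psi_w=\eta\sum_{a\le j<\min\{i,a+J\}}(D^2\phi_i-D^2\phi_j).
\]
By (i) and $s\le h_1$ we have $|D^2\phi_j|\le\lambda_j$ for all $j$, which gives the first bound in \eqref{window}. Set $\theta\doteq\min\{\eta(i-a),1\}$. Since $s+h_i\le4\eta\Theta_w$, we also obtain
\begin{equation}\label{Mw}
M_w\ge\theta D^2\phi_i+4\eta\Theta_w\Id\ge\theta\,(S+h_i\Id+D^2\phi_i)\ge0 .
\end{equation}
Now let $j=a+J-1$. By (i) and (ii), a.e. outside $Z_j$ we have $f_w\le(s+h_j+\lambda_j)^n<(2^J\Lambda_w)^n$. Thus almost every point of $K_w$ lies in $Z_j$, where $\theta=1$. At such a point, \eqref{Mw} and (ii) show that either $\det M_w\ge f_w\ge f$, or $i=b$ and
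\[
\det M_w\ge\Big(\frac{\eta\lambda_b}2\Big)^n\ge\Big(\frac{2^{3J}\Lambda_w}{4J}\Big)^n\ge(2^{2J}\Lambda_w)^n\ge f .
\]
This proves \eqref{window}. We also record that, by (iii),
\begin{equation}\label{sizew}
\sum_{j=a}^b\lambda_j^n|Z_j|\le C\eta^{1-n}\int_{K_w}f\,dx,\qquad\text{and so}\qquad|Z_a|\le C\Big(\frac{2^J\rho}{\Lambda_w}\Big)^n .
\end{equation}

\step{3}{proof of \eqref{high}}

Set $\psi\doteq\sum_w\psi_w$ and $\Theta\doteq\sum_w\Theta_w$. The levels $\lambda_a,\dots,\lambda_b$ of window $w$ lie in $(\Lambda_w/2,2^{3J}\Lambda_w]$. Hence every interval $[t,2t)$ contains at most five levels, all windows taken together. Therefore $\Theta(x)$ is at most $C$ times the largest of the terms $\lambda_j\mathbf 1_{Z_j}(x)$ of which it is the sum, and \eqref{sizew} gives
\begin{equation}\label{Theta}
\|\Theta\|_{L^n}\le C\eta^{-\frac{n-1}n}\rho .
\end{equation}
Let $B$ be a ball of radius $r\le\sqrt n$, and put $t_w\doteq\Lambda_wr/\rho$. The field $D\psi_w$ is bounded by $C\rho$ by \eqref{lipw}, it is $C2^{3J}\Lambda_w$-Lipschitz by \eqref{window}, and it vanishes a.e. outside the set $Z_a$ estimated in \eqref{sizew}. Hence
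\[
\fint_B|D\psi_w-(D\psi_w)_B|\,dx\le C\rho\,\min\big\{1,\ 2^{3J}t_w,\ (2^J/t_w)^n\big\}.
\]
Since $t_{w+1}=2^Jt_w$, at most five of the $t_w$ lie in $[2^{-3J},2^J]$, and the remaining terms form two geometric series. The sum over $w$ is thus at most $C\rho$, with $C$ independent of $J$. As $D^2\psi\ge-5\eta\Theta\Id$, Lemma \ref{l:dec} and \eqref{Theta} give
\[
D\psi=Y+W,\qquad\|Y\|_{L^\infty}\le C\rho,\qquad\|DW\|_{L^n}\le C\eta^{\frac1n}\rho .
\]
By \eqref{amgm}, \eqref{window} and \eqref{test},
\[
n\rho^n\le\int_{\T^n}\Big(A,\sum_wM_w\Big)\,dx=\int_{\T^n}\Big[5\eta\Theta\tr A+(G,D^2\psi)+(V,DW)-(\dv V,Y)\Big]\,dx\le C\rho\,(E+m),
\]
where the last step is H\"older's inequality. This is \eqref{high}.

\step{4}{the low values of $f$}

Let $P\doteq\bar A+C_1(m+g)\Id$, where the dimensional constant $C_1$ will be fixed below. Given $\delta\in(0,1)$, choose a positive continuous function $f_*$ with $f_*\ge f$ on $\{f\le T^n\}$ and $\int_{\T^n}f_*\le(1+\delta)D_0$. We apply Proposition \ref{p:MA} to $f_*$, with this $\delta$ and $S_0=P^{-1}$. Property (iii) bounds $s$ independently of $\ell$, so we can take $\ell$ so small that $\lambda_1\le\delta R$. It also gives
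\[
d\doteq(1+\delta)^2D_0-\det S\ge(\eta/2)^{n-1}\sum_{j\ge1}\lambda_j^n|Z_j| .
\]
Let now $a$ be the least index with $h_a\ge|S|+R$, and $b$ the least index with $\lambda_b\ge2JT$. Then $2^{b-a}=\lambda_b/\lambda_a\le4T/R\le2^{2J+3}$. We use the first bound in (iv) up to the index $a$, and the second one afterwards. Since $R^n\le\det S+d+\rho^n$, we get
\[
\Lip(\phi_b)\le C(|S|+R)\le C\big(|S|+d^{\frac1n}+\rho\big).
\]
Set $\Theta_*\doteq\lambda_1+\sum_{j=1}^b\lambda_j\mathbf 1_{Z_j}$, so that $\|\Theta_*\|_{L^n}\le\delta R+C\eta^{-\frac{n-1}n}d^{\frac1n}$. For $x\in\T^n$, let $i$ be the least index in $[1,b]$ with $x\notin Z_i$, or $i=b$ if there is none. Then $\lambda_i\le2\Theta_*$ and $D^2\phi_b=D^2\phi_i$ a.e. By (i), (ii) and $\eta\lambda_b/2\ge T$, the matrix $M\doteq S+2\eta\Theta_*\Id+D^2\phi_b$ is non-negative, and $\det M\ge f$ a.e. in $\{f\le T^n\}$. Moreover, $|D^2\phi_b|\le|S|+2\Theta_*$. Hence \eqref{amgm} and \eqref{test} yield
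\begin{align*}
nD_0&\le(\bar A,S)+\int_{\T^n}\Big[2\eta\Theta_*\tr A+(G,D^2\phi_b)-(\dv V,D\phi_b)\Big]\,dx\\
&\le(\bar A,S)+C|S|(m+g)+Cd^{\frac1n}(m+E)+C\rho m+C\delta R(N+g).
\end{align*}
The constants here do not depend on $P$, and we let $C_1$ be the one multiplying $|S|(m+g)$. As $|S|\le\tr S$, the sum of the first two terms is at most
\[
(P,S)=ns=n\big(\det S\cdot F(P)^{n-1}\big)^{\frac1n}\le\det S+(n-1)F(P).
\]
By Young's inequality and \eqref{high}, the sum of the next two is at most $d+C(m+E)^p$. Recalling that $\det S+d=(1+\delta)^2D_0$ and letting $\delta\to0$, we find $D_0\le F(P)+C(m+E)^p$. Together with \eqref{high}, this shows
\begin{equation}\label{almost}
\D(A)\le F\big(\bar A+C_1(m+g)\Id\big)+Cm^p+CE^p .
\end{equation}

\step{5}{choice of $J$ and conclusion}

If $g>N/16$, then $\D(A)\le N^p\le Cg^{\frac1{n-1}}N$, and \eqref{ineq} holds. If $0<g\le N/16$, we take $J=\lceil N/g\rceil$, and if $g=0$ we let $J\to\infty$. In both cases $E^p$ can be replaced by $Cg^{\frac1{n-1}}N$ in \eqref{almost}. By \eqref{expand}, the subadditivity of $t\mapsto t^{\frac1{n-1}}$, Young's inequality and $g\le N$,
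\[
F\big(\bar A+C_1(m+g)\Id\big)-F(\bar A+C_1m\Id)\le Cg^{\frac1{n-1}}(N+m+g)\le Cm^p+Cg^{\frac1{n-1}}N .
\]
Finally, $F=(\det^{1/n})^p$ is superadditive, so that $F(\bar A+C_1m\Id)+Cm^p\le F(\bar A+C'm\Id)$ for a larger dimensional constant $C'$. This proves \eqref{ineq}.\qed

\section{Upper semicontinuity without bounds on the divergence}\label{s:usc}

\subsection{Proof of Theorem \ref{t:main}}
We first localize \eqref{ineq}, and then differentiate the resulting inequality.

\step{1}{an inequality on cubes}

We claim that, for every open coordinate cube $Q$ of side $r<1$,
\begin{equation}\label{cube}
\mu(Q)\le r^nF\big(A_Q+Cr^{1-n}\nu(Q)\Id\big)+C\Big(\gamma(Q)+\int_Q|A-A_Q|^p\,dx\Big)^{\frac1n}\alpha(Q)^{\frac{n-1}n}.
\end{equation}
The change of variables mapping $Q$ onto $(0,1)^n$ multiplies $\mu,\gamma,\alpha$ by $r^{-n}$ and $\nu$ by $r^{1-n}$. Since we will only use the fields inside $Q$, we may thus assume $Q=(0,1)^n$. Take $\chi\in C_c^\infty(Q)$ with $0\le\chi\le1$, and consider the periodic, non-negative fields
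\[
A_k'\doteq\chi A_k+(1-\chi)A_Q .
\]
The fields $U_k\doteq A_k-A-V_k-G_k$ converge weakly to $0$ in $L^p$, and $\dv\dv U_k=0$. Hence
\[
\dv\dv(\chi U_k)=\dv\big((U_k+U_k^T)D\chi\big)-(U_k,D^2\chi).
\]
By compactness, both $e_k\doteq\Delta^{-1}\dv\dv(\chi U_k)$ and $\Gamma_k\doteq D\Delta^{-1}(V_kD\chi)$ converge to $0$ strongly in $L^p$. Set
\[
V_k'\doteq\chi V_k-\Gamma_k,\qquad G_k'\doteq\chi G_k+\chi(A-A_Q)+\Gamma_k+e_k\Id .
\]
Then
\[
A_k'-V_k'-G_k'=A_Q+\chi U_k-e_k\Id,\qquad\dv V_k'=\chi\dv V_k+\int_QV_kD\chi\,dx,
\]
and the last integral tends to $0$. Thus $(V_k',G_k')$ is a splitting of $A_k'$. Since $|A_Q|^p\le\int_Q|A|^p\,dx\le\alpha(Q)$, we have
\begin{gather*}
\limsup_k\|\dv V_k'\|_{\mathcal M}\le\nu(Q),\qquad\limsup_k\big(\|A_k'\|_{L^p}+\|V_k'\|_{L^p}\big)^p\le C\alpha(Q),\\
\limsup_k\|G_k'\|_{L^p}^p\le C\gamma(Q)+C\int_Q|A-A_Q|^p\,dx .
\end{gather*}
Moreover $F(A_k')\ge\chi^pF(A_k)$, and the mean of $A_k'$ converges to $A_Q+\int_Q\chi(A-A_Q)\,dx$. We apply Theorem \ref{t:ineq} to $A_k'$, let $k\to\infty$, and then let $\chi\uparrow1$ in $Q$. This gives \eqref{cube}.

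\step{2}{differentiation}

Let $Q$ be centered at $x$, and let $r\to0$. For Lebesgue-a.e. $x$ we have $A_Q\to A(x)$, $\fint_Q|A-A_Q|^p\,dy\to0$ and $r^{1-n}\nu(Q)\to0$. Dividing \eqref{cube} by $r^n$, we obtain
\[
\frac{d\mu}{dx}\le F(A)+C\Big(\frac{d\gamma}{dx}\Big)^{\frac1n}\Big(\frac{d\alpha}{dx}\Big)^{\frac{n-1}n}\quad\text{a.e.},
\]
which is the absolutely continuous part of \eqref{main}.

Let now $\beta\doteq\mu^s+\nu^s+\gamma^s+\alpha^s$ be the sum of the singular parts with respect to the Lebesgue measure. We use the Besicovitch differentiation theorem for centered cubes. For $\beta$-a.e. $x$, it gives $\beta(Q)^{-1}\int_Q|A|^p\,dy\to0$ and $\mu(Q)/\beta(Q)\to\frac{d\mu^s}{d\beta}(x)$, and likewise for $\nu,\gamma,\alpha$. The first term on the right of \eqref{cube} is at most $C\int_Q|A|^p\,dy+C\nu(Q)^p$, and $\nu(Q)\to\nu(\{x\})$. Dividing \eqref{cube} by $\beta(Q)$, we thus find
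\[
\frac{d\mu^s}{d\beta}\le C\nu(\{x\})^{p-1}\frac{d\nu^s}{d\beta}+C\Big(\frac{d\gamma^s}{d\beta}\Big)^{\frac1n}\Big(\frac{d\alpha^s}{d\beta}\Big)^{\frac{n-1}n}\quad\beta\text{-a.e.}
\]
The measure with density $\nu(\{x\})^{p-1}$ with respect to $\nu^s$ is $\sum_x\nu(\{x\})^p\delta_x$. Hence this is the singular part of \eqref{main}.\qed

\begin{rem}\label{r:X1}
Theorem \ref{t:ineq} also implies Theorem \ref{t:old} for sequences which are unbounded in $L^p$. Under the assumptions of that theorem, $A\in L^p$. Suppose that $A'\in L^1(\T^n;\Sym^+(n))$ and $\dv\dv A'=\dv\tau$ for a measure $\tau$. Mollifying, using the splitting $(D\Delta^{-1}\tau,0)$ and applying Fatou's lemma, we get $\D(A')\le F(\bar A'+C\|\tau\|_{\mathcal M}\Id)$. For $A_k'=\chi A_k+(1-\chi)P$, with $P\in\Sym^+(n)$ constant, we can take
\[
\tau_k=\chi\dv A_k+(A-P)D\chi+D\Delta^{-1}\dv\big((A_k-A)D\chi\big).
\]
The last term tends to $0$ in $L^1$, because $\dv((A_k-A)D\chi)\weak0$ as measures. Letting $\chi\uparrow1$, we obtain, for every center $x$ and a.e. side $r$,
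\[
\mu(Q)\le r^nF\Big(A_Q+Cr^{1-n}\Big(\nu(Q)+\int_{\partial Q}|A-P|\,d\mathcal H^{n-1}\Big)\Id\Big).
\]
Step 2 now applies along sequences $r\to0$ selected by Fubini's theorem. At Lebesgue points we take $P=A(x)$, and $r$ such that the boundary integral is $o(r^{n-1})$. At singular points we take $P=0$, and $r$ such that its $p$-th power is at most $C\int_Q(\mathsf M|A|)^p\,dy$.
\end{rem}

\subsection{Proof of Corollary \ref{cor}}
For (i), the operator $\Delta^{-1}\dv\dv$ is bounded on $L^p$, so that $v_k\rightharpoonup0$. We apply Theorem \ref{t:main} to the splittings $(0,v_k\Id)$. If $\{\dv\dv A_k\}_k$ is precompact in $W^{-2,p}$, then $v_k\to0$ strongly and $\gamma=0$.

For (ii), let $H$ be the limit of $H_k$, and take $G_k=H_k-H$ and $V_k=A_k-A-G_k$. Then $\gamma=0$ and $\dv V_k=\sigma_k-\sigma$, where $\sigma$ is the weak-$*$ limit of $\sigma_k$. As $|\sigma|\le\nu$, every limit point of $|\dv V_k|$ is at most $2\nu$. We conclude by applying Theorem \ref{t:main} to a subsequence.\qed

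\subsection{Proof of Proposition \ref{p:opt}}
Write $x=(x',x_n)$ and $\Pi\doteq\Id-e_n\otimes e_n$. Fix non-negative, non-zero functions $\chi\in C_c^\infty(\R^{n-1})$ and $\theta\in C_c^\infty(-1,1)$. For $\eps\in[0,1]$ and $t\in(0,1)$ define
\[
a(x)\doteq\chi(x')\theta(x_n/t),\qquad c(x_n)\doteq\int_{-\infty}^{x_n}\big(\theta(z/t)-t\theta(z)\big)\,dz .
\]
The function $c$ is supported in $(-1,1)$, and is uniformly $O(t)$. The compactly supported fields
\[
U\doteq a\,(\Pi+\eps\,e_n\otimes e_n),\qquad G\doteq\eps a\,e_n\otimes e_n+t\chi(x')\theta(x_n)\Pi+c(x_n)\,(D\chi(x'),0)\otimes e_n
\]
satisfy $\dv U=\dv G$. Furthermore,
\[
|U|=a,\qquad F(U)=\eps^{\frac1{n-1}}a^p,\qquad\|G-\eps a\,e_n\otimes e_n\|_{L^p}=O(t)=o(\|a\|_{L^p})\quad\text{as }t\to0,
\]
because $\|a\|_{L^p}$ is a multiple of $t^{1/p}$. Normalize so that $\|a\|_{L^p}=1$, and concentrate both fields at a point $x_0$ through the scaling $r^{1-n}U((x-x_0)/r)$, which preserves $L^p$ norms. As $t,r\to0$, the triple $(|U|^p,|G|^p,F(U))\,dx$ converges weakly-$*$ to $(1,\eps^p,\eps^{\frac1{n-1}})\delta_{x_0}$.

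By adding fields with disjoint supports, we obtain every finite positive combination of such triples at distinct points. Now write $\gamma=\eps(x)^p\alpha$ with $0\le\eps(x)\le1$. Then
\[
\big(\alpha,\ \gamma,\ \gamma^{\frac1n}\alpha^{\frac{n-1}n}\big)=\big(1,\ \eps(x)^p,\ \eps(x)^{\frac1{n-1}}\big)\,\alpha .
\]
This triple is a weak-$*$ limit of such combinations, as one sees by approximating the image of $\alpha$ under $x\mapsto(x,\eps(x))$ with finitely supported measures on $\T^n\times[0,1]$. A diagonal argument provides $A_k$ and $G_k$. We can arrange that the measure of their supports tends to $0$, so that they converge weakly to $0$ in $L^p$.\qed

\begin{rem}
Once the divergence is not bounded as a measure, the $L^p$ bound on $A_k$ cannot be relaxed to the integrability assumption of Theorem \ref{t:old}. Indeed, in the construction above, normalize $\|a\|_{L^p}^p=\eps^{-\frac1{n-1}}$ and let $\eps\to0$ slowly. We obtain $A_k\to0$ in $L^1$ and $\dv A_k\to0$ in $W^{-1,p}$, while $F(A_k)\,dx$ converges to any prescribed finite positive measure.
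\end{rem}

\appendix

\section{Almost monotone vector fields}\label{app}

\begin{proof}[Proof of Lemma \ref{l:dec}]
Let $B=B_r(x)$ with $r\le\sqrt n$, and set $v\doteq X(x)-X_B$. We integrate the lower bound on $DX$ along rays. For a.e. $y=x+t\omega\in B$, with $|\omega|=1$, this gives
\[
(v,\omega)\le|X(y)-X_B|+\int_0^rh(x+z\omega)\,dz .
\]
Averaging over the sector of $B$ where $(v,\omega)\ge|v|/2$, we find
\begin{equation}\label{pot}
|X(x)-X_{B_r(x)}|\le C\rho+C\int_{B_r(x)}\frac{h(y)}{|y-x|^{n-1}}\,dy .
\end{equation}
Let $\mathsf d(x,x')$ be the infimum of the line integrals of $\mathsf Mh$ along Lipschitz curves joining $x$ to $x'$ in $\T^n$. Suppose that $x$ and $x'$ have distance $2r>0$ in $\T^n$. The lift of such a curve starting at $x$ meets every sphere $\partial B_t(x)$ with $0<t<2r$, and on this sphere $\mathsf Mh\ge2^{-n}h_{B_t(x)}$. Hence, by Fubini's theorem,
\[
\mathsf d(x,x')\ge2^{-n}\int_0^{2r}h_{B_t(x)}\,dt\ge\frac1C\int_{B_r(x)}\frac{h(y)}{|y-x|^{n-1}}\,dy .
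\]
The same bound holds with $x$ and $x'$ exchanged. Choosing representatives with $|x-x'|=2r$, the balls $B_r(x)$ and $B_r(x')$ lie in a ball of radius $2r\le\sqrt n$, so that $|X_{B_r(x)}-X_{B_r(x')}|\le C\rho$. Thus \eqref{pot} gives a dimensional constant $C_2$ such that
\[
|X(x)-X(x')|\le C_2\rho+C_2\,\mathsf d(x,x'),\qquad\forall x,x'\in\T^n .
\]
Define the components of $W$ by
\[
W_i(x)\doteq\inf_{x'\in\T^n}\big(X_i(x')+C_2\,\mathsf d(x,x')\big).
\]
Then $X_i-C_2\rho\le W_i\le X_i$, so that $Y\doteq X-W$ is bounded by $C\rho$. By the triangle inequality, $|W_i(x)-W_i(x')|\le C_2\,\mathsf d(x,x')$. Since $\mathsf Mh$ is bounded, $W$ is Lipschitz. Using segments parallel to the axes as competitors in $\mathsf d$, we see that $|DW|\le C\,\mathsf Mh$ a.e. The boundedness of $\mathsf M$ on $L^n(\T^n)$ concludes the proof.
\end{proof}

\end{document}
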